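# Exact Equality of Persistent Sets in Almost Doubly Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recognizing that two sets or arrays built by different updates are equal is a basic task in incremental computation, state-space search and automated reasoning. Fingerprints do this with constant overhead per update, but may give a wrong answer. Known methods that never err, such as hash-consed tries, take logarithmic time per update, a bound that dates from the late 1980s. We present a Las Vegas data structure for fully persistent sets with constant-time equality tests and $O(\alpha(n)\log\log n)$ expected amortized time per update, where $\alpha$ is the inverse Ackermann function. We show that this is optimal up to the factor $\alpha(n)$. The same bounds hold for extensional arrays with constant arrays over finite and infinite index domains.

## 1 Introduction

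Many algorithms create large objects by making small changes to earlier ones, and must notice when an object has been seen before. Examples are the arguments of a memoized function, the states of a search, and the terms of a symbolic execution.

The *set equality problem* [17, 19] isolates this task. Starting from the empty set, each update takes any existing set and creates a new one by inserting or deleting an element. A query asks whether two of the sets are equal.

If errors are acceptable, it suffices to keep a random fingerprint of each set. If they are not, the standard solution represents each set by a unique tree, and an update renames the nodes on one path of that tree. This takes logarithmic time. To our knowledge, it has remained open whether any error-free method supports all operations in time $o(\log n)$.

In this paper, we give such a method. It uses fingerprints to *guess* equalities and then *verifies* every guess, sharing the work between verifications. Our *contributions* are as follows.

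- We present a data structure that executes $n$ operations online in expected time $O(n\,\alpha(n)\log\log n)$. Every answer is correct, and equality tests take constant time in the worst case.
- We extend it to arrays built from constant arrays by stores, over any index domain.
- We show that $\Omega(\log\log n)$ amortized time is necessary. The zero-error complexity of the problem is therefore determined up to a factor $\alpha(n)$.

*Related Work.* In 1970, Zobrist [23] proposed incrementally maintained fingerprints for game positions. In 1981, Wegman and Carter [21] used such fingerprints to test set equality with a small probability of error.

In 1989, Pugh and Teitelbaum [17] obtained exact constant-time tests with logarithmic expected update time, using hash-consed tries. Sundar and Tarjan [19] gave a deterministic structure with $O(\log^2 n)$ amortized update time. Yellin [22] studied sets that are updated in place, for which Lam and Lee [13] reached $O(\log n)$ time in 1998. More recent unique representations of sets also have logarithmic update time [12, 14]. For strings under splitting and concatenation, logarithmic time is necessary [5].

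Several of our ingredients are known. Sampling coordinates to find nearby vectors is the basis of locality-sensitive hashing [11]. Merging terms with a union-find structure goes back to Hopcroft and Karp [8] and Huet [9], and memoized operations on shared trees are standard for decision diagrams [1]. Our Lemma 2 counts traces on a random sample, in the spirit of the proof of Haussler's packing lemma [7]. For arrays, we use the observation of Preiner, Niemetz and Barrett [16] that store chains over different constant arrays can be equal only if their indices cover the domain. Our lower bound adapts the known reduction from predecessor search to persistent arrays (see [18]).

## 2 Preliminaries

We use the word RAM with multiplication, random words, and word length $\Omega(\log n)$. Set elements, called *labels*, fit into $O(1)$ words. We write $\oplus$ for symmetric difference and for bitwise exclusive or.

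Sets are referred to by *version* numbers. Version $v$ denotes the set $S_v$, and $S_0=\emptyset$. The operations are $\mathsf{Insert}(u,x)$ and $\mathsf{Delete}(u,x)$, which return a version, and the tests $\mathsf{Member}(u,x)$ and $\mathsf{Equal}(u,v)$. Old versions remain available.

We rely on the following results.

- Dictionaries take linear space and constant expected amortized time per operation [3].
- A fully persistent array with $O(n)$ entries and versions takes linear space and $O(\log\log n)$ expected amortized time per read or write [2].
- Union-find with path compression takes time $O(m\,\alpha(m))$ for $m$ operations under union by rank [20]. The same holds in expectation under *random linking*, where elements have random priorities and the root of higher priority wins each link, provided that the operations are independent of the priorities [6].

We number labels in order of appearance and answer $\mathsf{Member}$ with a persistent array. An update that changes nothing returns its argument.

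**Assumption 1.** A bound $n\ge4$ on the number of operations is known. Each version $v\ge1$ has a *parent* $\pi(v)<v$ and a label $x_v$ with $S_v=S_{\pi(v)}\oplus\{x_v\}$.

An unknown $n$ is handled by doubling it and replaying all updates. Since our outputs do not depend on the random choices, we may regard the sequence of operations as fixed.

## 3 A Hierarchy of Samples

Let $\ell=\lceil\log_2n\rceil$, let $K=2^s$ be the least power of two with $K\ge\ell^6$, and let $L=\max(2,\lceil\log_Kn\rceil)$. Thus $s=O(\log\log n)$ and $L\le\ell$.

We draw $\theta$ uniformly from $\{1+iK^{-4}:0\le i<K^4\}$, and set $p_0=1$, $p_L=0$, and $p_r=\theta K^{-r}$ for $0<r<L$. On its first appearance, each label $x$ independently receives three attributes:

- a *rank*, which is at least $r$ with probability $p_r$;
- a uniform *hash* of $(L+3)s$ bits;
- a uniform *fingerprint* $f(x)$ of $\Theta(\log n)$ bits.

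The labels of rank at least $r$ form the sample $X_r$. The rank $\rho(v)$ of a version is that of $x_v$. The fingerprint $f(A)$ of a set is the exclusive or of the fingerprints of its labels. A *position* is a binary string $\beta$, which we identify with the set of labels whose hash starts with $\beta$. Its *depth* is its length.

**Definition 1 (Typical Choices).** The random choices are *typical* if the following hold for every set $\Delta=S_u\oplus S_v$, where $C$ is a fixed constant.

- (T1) For $0\le r\le L$, we have $|\Delta|\le CK^r(|\Delta\cap X_r|+\ell)$ and $K^r|\Delta\cap X_r|\le C(|\Delta|+K^r\ell)$.
- (T2) If $\Delta\cap X_r=\emptyset$ and $\beta$ has depth $(r+3)s$, then $|\Delta\cap\beta|\le C\ell$.
- (T3) Every nonempty set of the form $\Delta\cap X_r$ or $\Delta\cap\beta$ has a nonzero fingerprint.

There are polynomially many conditions. For large enough $C$ and long enough fingerprints, Chernoff bounds [10] and a union bound show that the choices are typical with probability at least $1-n^{-3}$.

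### 3.1 Centers and Anchors

**Definition 2 (Center).** Versions $u$ and $v$ are in the same *$r$-cluster* if $S_u\cap X_r=S_v\cap X_r$. The oldest version in the $r$-cluster of $v$ is its *$r$-center* $c_r(v)$. We write $D_r(v)=S_v\oplus S_{c_r(v)}$. The *level* $\lambda(v)$ is the least $r$ with $c_r(v)\ne v$, and $\lambda(0)=\infty$.

Clusters grow with $r$, so $v$ is an $r$-center exactly if $r<\lambda(v)$. An $r$-center $v\ne0$ has rank at least $r$, since otherwise its parent would be in its cluster. Hence $\lambda(v)\le\rho(v)+1$.

Each version $v\ge1$ stores its level and a pointer to $c_{\lambda(v)}(v)$. Following these pointers gives the *chain* of $v$, which starts at $v$ and has strictly increasing levels. Its first member of level above $r$ is $c_r(v)$, which is thus found in time $O(r+1)$. We answer $\mathsf{Equal}(u,v)$ by comparing $c_0(u)$ with $c_0(v)$.

**Definition 3 (Anchor).** If $\lambda(v)=\rho(v)+1$, then $v$ is a *step*, and its *anchor* is $\pi(v)$. If $\lambda(v)\le\rho(v)$, then $v$ is a *jump*, its anchor is $c_{\lambda(v)}(v)$, and we write $J(v)=D_{\lambda(v)}(v)$.

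The anchor of $v$ is older than $v$ and lies in the same $\lambda(v)$-cluster. Anchors therefore form a tree, in which every $r$-cluster is a subtree rooted at its center. The edges inside $r$-clusters are those that leave a version of level at most $r$.

We use two bounds throughout, the first for typical choices:
$$|D_r(v)|\le CK^r\ell,\qquad \mathbb E\,|\{v:\rho(v)\ge r\}|\le 2n/K^r. \tag{1}$$

### 3.2 Guessing vs. Verifying

Fingerprints let us guess the anchor $c$ of a new jump $v$. To verify the guess, we compute $S_v\oplus S_c$ exactly, from the differences along the path between $\pi(v)$ and $c$ in the anchor tree.

**Example 1.** Insert $y_1,\dots,y_m$ successively into the empty set, giving versions $a_1,\dots,a_m$. Insert the same labels into $\{y\}$, giving $b_1,\dots,b_m$. Then delete $y$ from every $b_i$. Verifying the $m$ resulting equalities along parent pointers takes quadratic time. However, if $y\notin X_1$, then every $b_i$ with $y_i\in X_1$ is a jump with anchor $a_i$. The anchor path between $b_i$ and $a_i$ then has expected length $O(K)$ for every $i$. ∎

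Adding up paths directly is still too slow. Paths may overlap heavily, the same cancellations may recur at many levels, and (1) allows the sets $J(v)$ of one level to have total size $n\log n$. The next section deals with these three costs.

## 4 Data Structure

The data structure has two parts. A *reader* computes differences inside small clusters as plain lists. For each $2\le R\le L$, a *board* combines such lists into shared tries inside $R$-clusters. Both work only on demand.

### 4.1 Reader

For $z\ge1$, let $o(z)=D_{\lambda(z)}(z)$. Then $D_r(v)$ is the sum of $o(z)$ over the members $z$ of the chain of $v$ that have level at most $r$. For a jump, $o(z)=J(z)$. For a step of level $k$,
$$o(z)=\{x_z\}\oplus D_k(\pi(z)).$$
The members of the chain of $\pi(z)$ of level at most $k$ are the *operands* of this step.

Every version $z$ of level $k\ge1$ stores $\mu(z)=|o(z)\cap X_{k-1}|$. For a jump, this number is computed together with $J(z)$. For a step, let $w=c_{k-1}(\pi(z))$, and let $\mu'=\mu(w)$ if $\lambda(w)=k$ and $\mu'=0$ otherwise. Then $\mu(z)=\mu'+1$ if $x_z\in o(z)$, and $\mu(z)=\mu'-1$ otherwise. Two membership tests decide which case applies.

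*Unfolding.* To unfold $z$, we output its stored list for $o(z)$ if there is one. Otherwise, we output $x_z$ and unfold its operands.

*Preparation.* A version $z$ is prepared once, when it is first needed. This defines a number $\mathrm{len}(z)$ such that unfolding $z$ takes time $O(\mathrm{len}(z))$.

For a jump, we store $J(z)$ as a list and set $\mathrm{len}(z)=1+|J(z)|$. For a step of level $k$, we prepare its operands $w$ and set $\mathrm{len}(z)=1+\sum_w\mathrm{len}(w)$. If
$$\mathrm{len}(z)>2+2CK^{k-1}(\mu(z)+\ell),$$
we *compress* $z$. That is, we unfold it, cancel pairs of equal labels, store the result, and reset $\mathrm{len}(z)$ to $1+|o(z)|$.

*Reading.* To read $D_r(v)$ for $r\ge1$, we prepare and unfold the relevant members of the chain of $v$ and cancel pairs. The set $D_0(v)$ is always empty.

### 4.2 Boards

Board $R$ works on a forest $T_R$ whose nodes are the $(R-2)$-centers. A node $a$ of level $R-1$ or $R$ has an edge to the $(R-2)$-center of its anchor. The trees of $T_R$ correspond to the $R$-clusters. The sets at the two ends of this edge differ by $\{x_a\}\oplus D_{R-2}(\pi(a))$ if $a$ is a step, and by $J(a)$ if $a$ is a jump.

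The board uses tries of depth $d_R=(R+3)s$.

**Definition 4 (Patch).** A depth-$d$ *patch* for a set $A\subseteq\beta$ at position $\beta$ is null if $A=\emptyset$. Otherwise, it is a node that stores $f(A)$. If $\beta$ has depth $d$, the node lists $A$. If not, it points to patches for $A\cap\beta0$ and $A\cap\beta1$.

For any $j\le d$, a patch for $A$ at the empty position has size
$$O\big(2^j+(d-j+1)|A|\big). \tag{2}$$
It can be listed within this time. It can also be built from a list within this time, by first distributing the labels according to $j$ hash bits.

Patches built from lists share no nodes. Patches for jumps of level $k$ may share nodes, and their nodes also store $|A\cap X_{k-1}|$ and $|A\cap X_k|$.

**Definition 5 (Cell).** A *cell* has a position $\beta$ and a *value* $S_z\cap\beta$, for some version $z$. The value is not stored. A cell at depth $d_R$ is a *leaf*, and other cells are *inner*. The cells at one position are partitioned into *classes*, and the classes into *groups*. Cells in one group are *related*. A class of inner cells is either *open* or has two *children*, which are cells at $\beta0$ and $\beta1$.

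Cells in one class are known to have equal values. For related cells, we know the fingerprint of the difference of their values. For related leaves, we know the difference itself. A fresh cell forms its own class and group, and has no children. Each node $a$ of $T_R$ receives a fresh cell $\mathrm{cell}(a)$ at the empty position, with value $S_a$, when it is first needed.

Classes use union by rank, and groups use random linking. In the structure for groups, each element stores the fingerprint of its difference to its parent. A leaf also stores that difference as a sorted list. Links and path compression update these data with $\oplus$. After every group operation on two leaves, we link a dummy copy of one of them into their group. The dummies serve only to bound the running time.

A board has three procedures. We write $t_0,t_1$ for the children of the class of $t$, and $P_0,P_1$ for those of a patch $P$.

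$\mathsf{Apply}(t,P)$ returns a cell whose value differs from that of $t$ by $P$.

1. If $P$ is null, return $t$. If the node $P$ has already been applied on this board, return the recorded result.
2. If $t$ is a leaf, list $P$ and create a leaf $t'$. Otherwise, give the class of $t$ two fresh children if it is open, and create a cell $t'$ with children $\mathsf{Apply}(t_0,P_0)$ and $\mathsf{Apply}(t_1,P_1)$.
3. Relate $t'$ to $t$ with difference $P$. Record and return $t'$.

$\mathsf{Unify}(t,t')$ records an equality, and checks it if the cells are related.

1. If the cells are in one class, return.
2. If they are related leaves with a nonempty difference, abort. If both have children, call $\mathsf{Unify}(t_0,t'_0)$ and $\mathsf{Unify}(t_1,t'_1)$.
3. Merge the classes, keeping a pair of children if there is one. If the cells were unrelated, relate them with empty difference.

$\mathsf{Subtract}_\gamma(t,t^*)$ returns a patch for the difference of two related cells at a position $\beta$. It uses a table that belongs to the board. Let $\varphi$ be the fingerprint of the difference.

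1. If $\varphi=0$, call $\mathsf{Unify}(t,t^*)$ and return null.
2. If the table maps $(\gamma,\beta,\varphi)$ to $(P,t')$, call $\mathsf{Unify}(t,t')$ and return $P$.
3. Create a patch node $P$. At a leaf, it lists the known difference. Otherwise, its children are $\mathsf{Subtract}_\gamma(t_i,t^*_i)$ for $i=0,1$. Map $(\gamma,\beta,\varphi)$ to $(P,t)$ and return $P$.

*Loading.* To load an edge from $a$ to $a'$ in $T_R$, we take a patch $P$ for its difference and call
$$\mathsf{Unify}\big(\mathrm{cell}(a),\ \mathsf{Apply}(\mathrm{cell}(a'),P)\big).$$
For a step, $P$ is built from a list supplied by the reader. For a jump, it is the stored patch for $J(a)$. That patch was computed on a board of index at least $\lambda(a)+1\ge R$, so it is deep enough.

We keep the components of loaded edges in a union-find structure, together with their top nodes. To *connect* two nodes of one tree, we repeatedly load the edge above the younger of their two tops, until the nodes are in one component. The component with the younger top cannot contain their lowest common ancestor. Hence only edges on the path between them are loaded, and no edge is loaded twice.

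### 4.3 Updates

For each $r$, a dictionary holds the $r$-centers $c$ under the key $f(S_c\cap X_r)$, which is also stored with $c$. A new version $v$ is processed as follows.

1. *Guess.* For all $r\le\rho(v)$, compute $f(S_v\cap X_r)$ from the key of $c_r(\pi(v))$. Find the least $k\le\rho(v)$ for which this is the key of a $k$-center $c$. If there is none, then $v$ is a step, and we go to phase 4.
2. *Connect.* Let $R=\max(\rho(v),1)+1$. Abort unless $c_R(c)=c_R(\pi(v))$. On board $R$, connect $a=c_{R-2}(\pi(v))$ and $b=c_{R-2}(c)$.
3. *Verify.* Using the reader for the two lists, compute
$$t=\mathsf{Apply}\big(\mathrm{cell}(a),\{x_v\}\oplus D_{R-2}(\pi(v))\big),\qquad t^*=\mathsf{Apply}\big(\mathrm{cell}(b),D_{R-2}(c)\big).$$
   Let $P=\mathsf{Subtract}_{(k,c)}(t,t^*)$. Abort if $P$ contains a label of $X_k$. Otherwise, $v$ is a jump of level $k$ with anchor $c$, and $P$ is its patch.
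4. *Register.* Store the level and pointer of $v$, and $\mu(v)$ if $\lambda(v)\ge1$. Enter $v$ as an $r$-center for all $r<\lambda(v)$.

*Fallback.* After an abort, or after $n^2$ machine steps, we replay all updates in an ordinary hash-consed binary trie over the label numbers and use it from then on. This takes expected time $O(n\log n)$ in total.

### 4.4 Correctness

We now state the two main theorems. Their proofs are in the appendix.

**Theorem 1 (Soundness).** For all random choices, an update that does not abort computes the level, pointer and patch of its version correctly. In particular, every answer is correct. For typical choices, no update aborts.

**Theorem 2 (Running Time).** Any $n$ operations take expected time $O(n\,\alpha(n)\log\log n)$ and expected space $O(n\log\log n)$. An equality test takes constant time in the worst case.

## 5 Arrays

Consider arrays over a fixed index domain, which is either $\{0,\dots,N-1\}$ or infinite. Indices and values fit into $O(1)$ words. The operations create a constant array with a given *default*, store a value, read a value, and test two arrays for extensional equality. Over a finite domain, arrays with different defaults can be equal, even though $N$ may be too large to write the arrays out.

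**Theorem 3 (Arrays).** These operations can be supported without error within the bounds of Theorem 2.

## 6 Lower Bound

Equality tests can express membership, since $x\in S_u$ exactly if inserting $x$ leaves $S_u$ unchanged. This leads to the following bound, which holds in the cell-probe model.

**Theorem 4 (Lower Bound).** Suppose that an error-free data structure with word length $\Theta(\log n)$ executes every sequence of at most $n$ operations $\mathsf{Insert}$, $\mathsf{Delete}$ and $\mathsf{Equal}$ online in expected time $n\,\tau(n)$. Then $\tau(n)=\Omega(\log\log n)$.

## 7 Conclusion

We have shown that exact equality of persistent sets and arrays can be maintained in $O(\alpha(n)\log\log n)$ expected amortized time, within a factor $\alpha(n)$ of optimal. The result is asymptotic, and we have not implemented the data structure.

Three questions remain. The first is whether the factor $\alpha(n)$ can be removed. The second is whether a deterministic structure can achieve similar bounds. The third is whether constant time is possible for sets updated in place, where Theorem 2 applies but Theorem 4 does not.

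## Appendix

We prove five lemmas and then the four theorems. In bounds on expected costs, atypical choices contribute zero. They are accounted for in the proof of Theorem 2.

A *task* on a board is the loading of one edge or one execution of phase 3. By (1), board $R$ has $O(n/K^{R-2})$ tasks in expectation. For $R\ge3$, it verifies at most $2n/K^{R-1}$ jumps in expectation. For typical choices, the tasks are determined by the ranks alone.

The first lemma gives the invariants of a board.

**Lemma 1.** Until an abort, the following hold for all random choices.

1. Cells in one class have equal values, the values of children are the restrictions of that value, and all stored differences are correct.
2. Related inner cells in different classes both have children, and corresponding children are related.
3. $\mathsf{Apply}(t,P)$ returns a cell that is related to $t$ and has the stated value.
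4. If $t$ and $t'$ have equal values, $\mathsf{Unify}(t,t')$ does not abort. If they are related and have different values, it aborts.
5. $\mathsf{Subtract}$ aborts or returns a correct patch. For typical choices, it does not abort.

*Proof.* We use induction on the execution. Classes and groups only merge, and two classes with children merge only after their children have merged. The descendant of a cell at a given position is therefore well defined up to its class. By item 2, related cells have related descendants.

Consider $\mathsf{Apply}$. By item 2, an open class is alone in its group, so giving it fresh children preserves the invariants. The children of the new cell are related to those of $t$, so relating it to $t$ also preserves them. A patch node is applied repeatedly only if it is shared by jumps with the same anchor $c$. It is then always applied to the descendant of $\mathrm{cell}(c)$ at the same position. The recorded result thus remains valid.

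Consider $\mathsf{Unify}$. Equal values have equal restrictions, so they never cause an abort. Suppose that the cells are related and have different values. At a leaf, the procedure sees the exact difference and aborts. At an inner position, item 2 gives related children, and one pair of them has different values. The procedure aborts by induction.

Every call is made on cells that have equal values (loading) or are related (as shown below for $\mathsf{Subtract}$). Hence only classes with equal values are merged, which preserves item 1. For item 2, either both classes have children, which have just been merged, or one class is open and alone in its group. Item 2 is preserved in both cases.

Consider $\mathsf{Subtract}_{(k,c)}$. Loading an edge relates the cells of its ends. After phase 2, both initial arguments are therefore related to $\mathrm{cell}(b)$, where $b=c_{R-2}(c)$. It follows that $t$, $t^*$ and any cell $t'$ found in the table are related to the descendant of $\mathrm{cell}(b)$ at $\beta$.

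In the first two cases, item 4 shows that $\mathsf{Unify}$ succeeds only if the values agree. The value of $t^*$ is always $S_c\cap\beta$, so the returned patch is then correct. The values compared have equal fingerprints, so they do agree under (T3). In the third case, $\varphi\ne0$, so the cells are in different classes, and item 2 justifies the recursion. ∎

The next lemma shows that the patches of jumps share most of their nodes. For $1\le k<L$ and $-s\le j\le4s$, let $M_{k,j}$ be the set of triples $(c,\beta,J(v)\cap\beta)$ such that $v$ is a jump of level $k$ with anchor $c$, the position $\beta$ has depth $ks+j$, and $J(v)\cap\beta\ne\emptyset$. Let
$$W=\sum_k\ \sum_{(c,\beta,A)\in M_{k,3s}}|A|.$$

**Lemma 2.** For each $j$, we have $\sum_k\mathbb E|M_{k,j}|\le6n$. Moreover, $\mathbb EW=O(n)$.

*Proof.* Call $v$ *$Z$-first* if no older version has the same intersection with $Z$. This property is preserved when $Z$ grows. For $v\ge1$, let $g_v(p)$ be the probability that $v$ is $Z$-first, where $Z$ contains $x_v$ and contains every other label independently with probability $\min(p,1)$. The function $g_v$ is nondecreasing with values in $[0,1]$.

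Fix $\theta$. Version $v$ is a jump of level $k$ with probability $p_k\big(g_v(p_{k-1})-g_v(p_k)\big)$. For $j\le0$, a jump contributes at most $K^k$ triples. The sum over $k$ telescopes and gives the bound $2n$.

Now let $j>0$, and fix $k$ and $\beta$. Put $X=X_k$, $Y=X\cup\beta$ and $Y'=X_{k-1}\cup\beta$. Let $p$, $q$, $q'$ and $\delta=2^{-j}K^{-k}$ be the probabilities that a label belongs to $X$, $Y$, $Y'$ and $\beta$, respectively. Then $p\le q\le p+\delta$ and $q'\le p_{k-1}+\delta$.

The triple of a jump $v$ determines $S_v\cap Y$, and is determined by it. Let $a$ be the oldest version with this intersection. Then $c_k(a)=c$, and $a\ne c$ because $J(v)\cap\beta\ne\emptyset$. So $a$ is $Y$-first but not $X$-first, and $x_a\in Y$. There are two cases.

*Case $x_a\in X$.* We charge the triple to $a$. The expected number of versions charged is at most
$$\sum_a p\,\big(g_a(q)-g_a(p)\big).$$

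*Case $x_a\notin X$.* We charge the triple to $v$. Since $x_v\in X$, we have $v\ne a$, so $v$ is not $Y$-first. It is $Y'$-first, because it is a $(k-1)$-center. The event that $x_v\in Y$ and $v$ is $Y'$-first but not $Y$-first has probability $q\big(g_v(q')-g_v(q)\big)$. This event and the version $a$ are determined by $(Y,Y')$. Given $(Y,Y')$, a label of $Y$ lies outside $X$ with probability $(q-p)/q$. The expected number of versions charged is therefore at most
$$\delta\sum_v\big(g_v(q')-g_v(q)\big).$$

Summing over the $1/\delta$ positions bounds the expectation of $|M_{k,j}|$, given $\theta$, by
$$\sum_v\Big[\frac p\delta\big(g_v(p+\delta)-g_v(p)\big)+\big(g_v(p_{k-1}+\delta)-g_v(p)\big)\Big].$$
Let $G_{v,k}=g_v(3K^{1-k})-g_v(K^{-k})$. The second term is at most $G_{v,k}$. For the first term, we average over $\theta$. Then $p$ ranges over a grid of $K^4$ points, and $\delta$ is a shift by the integer number $2^{-j}K^4$ of grid steps. By telescoping, the average of $g_v(p+\delta)-g_v(p)$ is at most $2^{-j}G_{v,k}$. Since $p/\delta\le2^{j+1}$, we obtain $\mathbb E|M_{k,j}|\le3\sum_vG_{v,k}$.

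Each number lies in at most two of the intervals $[K^{-k},3K^{1-k}]$. Hence $\sum_kG_{v,k}\le2$, which proves the first claim.

For $W$, we use $|A|\le1+\binom{|A|}2$. Two labels share a position of depth $(k+3)s$ with probability $K^{-k-3}$, independently of the ranks. By (1), the pairs in jumps of level $k$ contribute
$$O\big((n/K^k)\,(K^k\ell)^2\,K^{-k-3}\big)=O(n\ell^2/K^3)$$
in expectation. The sum over $k$ is $O(n)$. ∎

We next bound the lists used for loading. The point is that the bound holds for all boards together.

**Lemma 3.** The sum of $|D_{R-2}(\pi(z))|$, over all boards $R$ and all steps $z$ whose edge is loaded on board $R$, has expectation $O(n)$.

*Proof.* We define a set $\Omega$ of *occurrences*, each with a label, a level and a location.

- Every version $z\ge1$ gives an occurrence of $x_z$, with level $\rho(z)+1$ and location $z$.
- Every triple $(k,c,y)$ such that $y\in J(z)$ for some jump $z$ of level $k$ with anchor $c$ gives one occurrence of $y$, with level $k$ and location $c$.

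Thus $|\Omega|\le n+W$. Let $\Pi_r$ be the partition of $\Omega$ in which two distinct occurrences share a block if they have the same label, have levels at most $r$, and are located in the same $r$-cluster. These partitions become coarser as $r$ grows.

Call a block of $\Pi_{R-2}$ *merging* if it is not a block of $\Pi_R$. There are at most $2(|\Pi_{R-2}|-|\Pi_R|)$ merging blocks, and hence at most $4|\Omega|$ over all $R$.

Board 2 contributes nothing to the sum, so let $R\ge3$. Suppose that the edge from a step $z$ to $z'$ is loaded to connect $a$ and $b$, for a jump $v$ with anchor $c$. Call the edge *exceptional* if $z'$ is the top node of the path between $a$ and $b$, or if another edge into $z'$ was loaded earlier.

Each jump causes at most two exceptions of the first kind. The number of exceptions of the second kind is at most the number of leaves of the loaded forest, which is again at most two per jump. By (1), exceptional edges contribute
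$$O\big((n/K^{R-1})\,K^{R-2}\ell\big)=O(n\ell/K)$$
per board in expectation.

Now suppose that the edge is not exceptional. Consider the closed walk that goes from $v$ to $\pi(v)$, follows anchor edges to $a$, then along the path of $T_R$ to $b$, then to $c$, and returns to $v$. The differences along this walk sum to $\emptyset$. Every label in one of these differences has an associated occurrence, of level at most $R$ and located in the $R$-cluster of $v$.

Since $z'$ is not the top of the path, it is neither $a$ nor $b$, and only one edge of the path leads up into it. So the only edges of the walk whose occurrences have level at most $R-2$ and lie in the $(R-2)$-cluster of $z'$ are those of the segment from $\pi(z)$ to $z'$.

Let $y\in D_{R-2}(\pi(z))$. It appears an odd number of times on this segment, and its occurrences there lie in one block $B$ of $\Pi_{R-2}$. It must also appear elsewhere on the walk. That occurrence is outside $B$, but in the same block of $\Pi_R$. Hence $B$ is merging, and we charge $y$ to $B$.

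The block $B$ determines $z'$ and $y$, and only the first edge loaded into $z'$ can be unexceptional. So $B$ is charged at most once on board $R$. The total charge is at most $4|\Omega|$, and Lemma 2 completes the proof. ∎

The following lemma bounds the work of the reader.

**Lemma 4.** For typical choices and $r\ge1$, reading $D_r(v)$ takes time $O(|D_r(v)|+K^{r-1}\ell)$, excluding preparation. All preparations together take expected time $O(ns)$.

*Proof.* By the compression rule and (T1), a prepared version $z$ of level $k\ge1$ satisfies
$$\mathrm{len}(z)=O\big(|o(z)|+K^{k-1}\ell\big)=O(K^k\ell).$$
A version of level 0 has length 1. The members of a chain with levels below $r$ thus have total length $O(K^{r-1}\ell)$. If the chain has a member $z$ of level $r$, then $o(z)$ differs from $D_r(v)$ in at most that many labels. This proves the first claim.

A step $z$ has at most $\rho(z)+2$ operands, so finding operands takes expected time $O(n)$ overall. By (T1), compression at least halves the length, so its cost is proportional to the decrease in length. Let $\mathrm{ref}(w)$ be the number of prepared steps that have operand $w$. The total decrease is
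$$\sum_{\text{steps }z}\Big(1+\sum_{w\text{ operand of }z}\mathrm{len}(w)-\mathrm{len}(z)\Big)\le n+\sum_{\text{jumps }w}\mathrm{len}(w)+\sum_w(\mathrm{ref}(w)-1)^+\,\mathrm{len}(w), \tag{3}$$
where all sums range over prepared versions. Versions $w$ of level 0 contribute $O(n)$, since each step has at most one such operand.

For $k\ge1$, let $F_k$ be the union of the anchor paths to version 0 that start at the parent or the anchor of a jump of rank at least $k+1$. In expectation, this tree has at most $4n/K^{k+1}$ leaves. A read on board $R\ge3$ is made for a jump of rank $R-1$. It prepares only versions of level at most $R-2$ on the two anchor paths of that jump. Hence every prepared version of level at least $k$ lies in $F_k$.

Consider the prepared jumps of level $k$. Choose one for each anchor. Over all $k$, the chosen jumps have total length at most $n+W$. Jumps with a common anchor are siblings in $F_k$, so the remaining ones are fewer than the leaves of $F_k$.

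Next, let $w$ have level $k$. If $w$ is an operand of $z$, then $\lambda(z)\ge k$ and $w=c_{k-1}(\pi(z))$. So $z$ becomes a child of $w$ when the $(k-1)$-clusters are contracted in $F_k$. Contraction does not increase the number of leaves. The sum of $(\mathrm{ref}(w)-1)^+$ over level $k$ is therefore also at most the number of leaves of $F_k$.

These two contributions have expectation $O\big((n/K^{k+1})K^k\ell\big)=O(n\ell/K)$ per level. Thus the right side of (3) has expectation $O(n)$.

It remains to count the time for listing the patches of prepared jumps $w$ of level $k\ge1$. If $w$ has rank $k$, its patch has depth $(k+4)s$, and (2) gives time $O(K^{k-1}+s|J(w)|)$. By (1) and the bound on (3), this sums to $O(ns)$. If $w$ has higher rank, the time is $O(\ell|J(w)|)=O(K^k\ell^2)$, which sums to $O(n\ell^2/K)$ per level. ∎

The last lemma concerns the lists stored with related leaves.

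**Lemma 5.** Maintaining these lists adds $O(n)$ expected time to a constant multiple of the time for the union-find operations.

*Proof.* Related leaves at position $\beta$ on board $R$ have values $S_z\cap\beta$ for versions $z$ of one $R$-cluster. Call such a leaf, or a dummy copy of it, *bad* if $|D_R(z)\cap\beta|\ge2$. Two related leaves that are not bad differ in at most two labels. By (T2), any two differ in $O(\ell)$ labels.

A task involves at most four versions. At each position, it creates $O(1)$ elements and performs $O(1)$ operations, all on restrictions of these versions. Let $m'$ count the bad elements and the operations with a bad argument. Hashes are independent of ranks, so (1) gives
$$\mathbb Em'=\sum_R O\big((n/K^{R-2})\,(K^R\ell)^2\,K^{-R-3}\big)=O(n\ell^3/K).$$

Now fix everything except the priorities. Consider the forest formed by all links, ignoring path compression. Order the other elements by the time at which they join the group of a given element $e$. The $i$-th of them can become a descendant of $e$ only if $e$ has higher priority than the first $i$. So $e$ has $O(\ell)$ descendants in expectation. Each ancestor of $e$ is a left-to-right maximum in this order. So all depths are $O(\ell)$, except with a probability that can be made any inverse polynomial.

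A list operation takes constant time unless it involves a bad element, in which case it takes time $O(\ell)$. Apart from the arguments of a group operation, elements are involved in two ways.

First, an element may be found as a root. The two arguments are related at the end of the operation, and a dummy is linked to their group. So this element either gains a child or ceases to be a root. In expectation, bad roots are therefore found $O(m'\ell)$ times.

Second, path compression changes the pointer of an element, which involves that element and two of its ancestors. If one of the three is bad, the element lies in the subtree of a bad element. Each pointer changes $O(\ell)$ times, so there are $O(m'\ell^2)$ such changes in expectation.

The additional time is $O(\ell^3\,\mathbb Em')=O(n\ell^6/K)=O(n)$. ∎

We can now prove the theorems.

**Proof of Theorem 1.** We use induction on $v$. Suppose that $r\le\rho(v)$ and $v$ is not an $r$-center. Then $c_r(v)$ is in dictionary $r$ under the key $f(S_v\cap X_r)$. Hence, if phase 1 finds no match, $v$ is a step, and its pointer is $c_{\rho(v)+1}(\pi(v))$. If the first match is at level $k$, then $\lambda(v)\ge k$.

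In the latter case, the test in phase 2 ensures that $a$ and $b$ lie in one tree of $T_R$. The reader uses only exact identities. By Lemma 1, $P$ therefore represents $S_v\oplus S_c$. The final test shows that $v$ lies in the $k$-cluster of the $k$-center $c$. So $\lambda(v)=k$, $c_k(v)=c$, and $P$ represents $J(v)$.

For typical choices, (T3) makes every guess correct. Since $k<R$ and $x_v\notin X_R$, the tests in phases 2 and 3 then succeed. By Lemma 1, no procedure aborts. ∎

**Proof of Theorem 2.** Consider typical choices. Phases 1 and 4 and all membership tests take expected time $O(n\log\log n)$. Finding centers and components takes time $O(R+\alpha(n))$ per task on board $R$, which sums to $O(n\,\alpha(n))$.

*Lists.* By Lemma 3, the lists of loaded steps have expected total size $O(n)$. The lists of phase 3 have size at most 1 on board 2. On any other board, they have size $O(K^{R-2}\ell)$, and hence expected total size $O(n\ell/K)$. The additive term of Lemma 4 also sums to $O(n\ell/K)$ per board. The reader thus takes expected time $O(ns)$.

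We convert these lists to patches using (2) with $j=\max(R-3,0)\,s$, so that $d_R-j\le6s$. The terms $2^j$ sum to $O(n)$ on board 2 and to $O(n/K)$ on each other board. These patches therefore take expected time and space $O(ns)$.

*Jumps.* Jumps of level 0 have null patches. Consider jumps whose level and rank both equal $k\ge1$. They are verified on board $k+1$. Each has at most $K^{k-1}$ patch nodes at depths below $(k-1)s$, which sums to $O(n/K)$ per level. At depth $ks+j$ with $-s\le j\le4s$, the table of $\mathsf{Subtract}$ creates at most one node per triple in $M_{k,j}$. By Lemma 2, there are $O(ns)$ nodes in expectation.

Each of these nodes is expanded by $\mathsf{Apply}$ at most once on each of the boards $k$ and $k+1$. Listing the nodes that meet a leaf of these boards takes time $O(sW)$ overall.

Jumps of level $k\ge1$ and rank above $k$ need no sharing. There are at most $2n/K^{k+1}$ of them in expectation, and each has a patch of size $O(K^k\ell^2)$. This sums to $O(n\ell^3/K)$ over all levels.

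*Cells.* Expanding a patch node creates at most three cells, and each task creates at most two further cells. So there are $O(ns)$ cells in expectation. A call of $\mathsf{Unify}$ recurses only if it merges two classes, and a call of $\mathsf{Subtract}$ recurses only if it creates a patch node. There are thus $O(ns)$ calls in expectation, each with $O(1)$ dictionary and union-find operations. These operations do not depend on the priorities. With Lemma 5, they take expected time $O(ns\,\alpha(n))$.

The same counts bound the expected space by $O(ns)$. Atypical choices have probability at most $n^{-3}$ and cost $O(n^2)$. For typical choices, the fallback starts only after $n^2$ steps. By Markov's inequality, it then adds $O(s\,\alpha(n)\log n)$ to the expected time and space. ∎

**Proof of Theorem 3.** A persistent array records the stored values and answers reads. An array $a$ with default $d$ is also represented by the set $\{(i,a[i]):a[i]\ne d\}$. A store changes this set by at most two updates. Arrays with the same default are equal exactly if these sets are. Over an infinite domain, arrays with different defaults are never equal.

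Suppose that the domain has size $N$. For each value $d$, we count the stores that write $d$ or act on an array with default $d$. Let $a$ and $b$ be equal arrays with defaults $d\ne d'$. At each index $i$, either $a[i]\ne d$, so $i$ was stored in the history of $a$, or $b[i]=d$, so $d$ was written at $i$ in the history of $b$. The counter of $d$ is therefore at least $N$, and by symmetry so is that of $d'$. This is a counting form of the covering condition in [16].

When the counter of $d$ reaches $N$, we build the set $\{(i,d):0\le i<N\}$ and replay all stores on arrays with default $d$. From then on, every such array also has the *full* representation $\{(i,a[i]):0\le i<N\}$. Arrays with different defaults are equal exactly if both have full representations and these are equal.

Each store increases at most two counters, so at most $2n/N$ counters reach $N$. Each store is replayed at most once. The total number of set operations is $O(n)$, and Theorem 2 applies. ∎

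**Proof of Theorem 4.** In the *colored predecessor problem*, an instance consists of $m$ red or blue keys from a universe of size $m^2$. A query asks for the color of the largest key not exceeding a given point. We use the lower bound of Pătraşcu and Thorup [15] in its distributional form. For word length $\Theta(\log m)$, there are a constant $\varepsilon>0$ and a distribution on instances and queries with the following property. Every deterministic static structure that has $O(m\log^2m)$ cells and errs with probability at most $\varepsilon$ needs $\Omega(\log\log m)$ probes.

Let $m=\lfloor n/4\rfloor$. We may assume $\tau=\tau(n)\le\log m$. Identify the universe with the pairs $(i,j)$, for $0\le i,j<m$, in lexicographic order. Let $V_j$ be the set of those $i$ for which $(i,j)$ has a red predecessor. The sets $V_{j-1}$ and $V_j$ can differ at $i$ only if $(i,j)$ is a key. So at most $2m$ updates create versions for all $V_j$, and we keep these versions in a table. We answer a query $(i,j)$ by inserting $i$ into $V_j$ and testing the result for equality with $V_j$.

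Draw an instance, and run $m$ independent queries from the conditional distribution. This takes expected time $O(m\tau)$. Choose one of these queries uniformly, and take the memory just before it, together with the table, as a static structure. Perfect hashing of the addresses [4] stores it in expected space $O(m(\tau+1))$. The chosen query is simulated with $O(\tau+1)$ expected probes, its writes being kept by the query algorithm.

Given the instance, this query is independent of the stored memory. By Markov's inequality, truncating space and time at $O(1/\varepsilon)$ times their expectations introduces error at most $\varepsilon$. By averaging, we can fix all randomness other than the instance and the chosen query. The predecessor bound then gives $\tau=\Omega(\log\log n)$. ∎
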